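\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\title[A product map between hexagons]{A product map between symmetric hyperbolic hexagons with applications to Thurston's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Papadopoulos and Th\'eret showed that surfaces glued without twist from symmetric pairs of pants form lines in Teichm\"uller space which are geodesic in both directions for Thurston's asymmetric metric. We give a short proof of their theorem. The extremal Lipschitz homeomorphisms between right-angled hexagons on which it rests are obtained from one product map in Fermi coordinates, and the only inequality needed is that $\sinh(ku)/\sinh u$ increases with $u$ when $k>1$. As complements, we show that the inverses of these homeomorphisms are extremal too, and that the assertion that the lines are stretch lines holds exactly when the graph dual to the pants decomposition is bipartite.

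\bigskip
\noindent AMS Mathematics Subject Classification: 32G15; 30F60.

\medskip
\noindent Keywords: Teichm\"uller space, Thurston's asymmetric metric, arc metric, Lipschitz map, right-angled hexagon, stretch line.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about geodesics of Thurston's asymmetric metric \cite{Thurston} which remain geodesics, up to reparametrization, when their direction is reversed. The first examples are due to Papadopoulos and Th\'eret \cite{PT}. They start from a right-angled hexagon in which three alternate edges have the same length, multiply this length by $k\geq1$, and show that the old hexagon maps onto the new one by a $k$-Lipschitz homeomorphism \cite[Theorem 3.3]{PT}. Gluing hexagons then gives two-way geodesics for surfaces of any finite type \cite[Theorems 5.1 and 5.3]{PT}. We give a simpler proof of these results (Theorems \ref{th:hexagon} and \ref{th:surface}).

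The difficulty lies in the map between hexagons. In \cite{PT} it is defined on three strips around the contracted edges, and its differential is computed in the upper half-plane. The strips leave out a central region, over which the map has to be extended; for this the central regions of the two hexagons are compared in the disk model. Papadopoulos and Yamada \cite{PY} extended the construction to arbitrary right-angled hexagons. They cut the hexagon into quadrilaterals with three right angles, and they also work with strips around the contracted edges and a central region.

We use the same quadrilaterals, but we take Fermi coordinates $(u,v)$ along the \emph{expanded} edge, and we use a single map $(u,v)\mapsto(ku,\psi(v))$ on the whole quadrilateral. The function $\psi$ is dictated by the shape of the boundary. The differential is diagonal, and the bounds on both of its entries come from one two-line lemma. No central region appears.

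Product maps in Fermi coordinates, with the second factor adjusted to fit a slanted side, were used by Gu\'eritaud and Kassel \cite[Claims 10.1 and 10.2]{GK} to construct maps of Lipschitz constant less than one. The geodesics $u=\mathrm{const}$ are the leaves of the orthogeodesic foliation of Calderon and Farre \cite{CF}. Other explicit extremal maps can be found in \cite{HP,CT}. The passage from hexagons to surfaces follows the plan of \cite{PT}.

One clause of \cite[Theorem 5.3]{PT} needs a correction. It says that every line obtained in this way is a stretch line. The argument given there treats two pairs of pants which are mirror images of each other. It extends to all gluings in which the pairs of pants can be coloured black and white with different colours on the two sides of each curve, and we prove the clause in that case. For every other gluing the clause is false (Proposition \ref{prop:colour}). All the remaining assertions of that theorem are proved for arbitrary gluings without twist.

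Sections \ref{s:stretch} and \ref{s:metrics} contain only definitions and standard facts, and the proof occupies Sections \ref{s:hexagon} and \ref{s:surface}. The proof does not depend on Section \ref{s:complements}. That section contains the correction, and shows that our homeomorphisms have extremal inverses, which recovers the particular map considered in \cite{PT}.

\section{Stretch maps and stretch lines}\label{s:stretch}

We recall Thurston's construction \cite[\S2 and \S4]{Thurston}. Our surfaces are compact, connected and oriented, with geodesic (possibly empty) boundary.

Three pairwise tangent horocyclic arcs of length one cut an ideal triangle into three spikes and a middle part. The \emph{stretch of magnitude $k\geq 1$} fixes the middle part. In each spike, it sends the horocyclic arc at distance $d$ from the middle part affinely onto the one at distance $kd$.

A geodesic lamination $\mu$ is \emph{complete} if its complementary regions are ideal triangles. Stretching all these triangles produces a new hyperbolic surface, which depends continuously on $k$, and a $k$-Lipschitz homeomorphism onto it which multiplies arc length on each leaf by $k$. A family $(S_t)_{t\in\mathbb R}$ is a \emph{stretch line directed by $\mu$} if, for $s\leq t$, the stretch of magnitude $e^{t-s}$ turns $S_s$ into $S_t$. A lamination is \emph{chain-recurrent} if it is a Hausdorff limit of unions of disjoint simple closed geodesics.

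\section{Extremal maps between quadrilaterals and between hexagons}\label{s:hexagon}

Fix a geodesic of the hyperbolic plane. The Fermi coordinates of a point are the position $u$ of its projection on this geodesic and its signed distance $v$ from it. The metric is
\[
\cosh^2v\,du^2+dv^2 .
\]
For $b>0$, the geodesic which meets the line $u=0$ perpendicularly at $(0,b)$ has equation $\tanh v=\tanh b\cosh u$. Indeed, in the hyperboloid model the point $(u,v)$ is $(\cosh u\cosh v,\sinh u\cosh v,\sinh v)$, and the equation defines a plane through the origin.

Write this geodesic as a graph $v=h(u)$ and put $w=\sinh b\sinh u$. Since $1-\tanh^2b\cosh^2u=(1-w^2)/\cosh^2b$, we have, for $0\leq w<1$,
\begin{equation}\label{eq:h}
\cosh h=\frac{\cosh b}{\sqrt{1-w^2}},\qquad
h'=\cosh^2h\,\tanh b\,\sinh u=\frac{w\cosh b}{1-w^2}.
\end{equation}
The graph crosses the geodesic $u=\mathrm{const}$ at an angle whose cotangent is $h'/\cosh h=w/\sqrt{1-w^2}$, that is, whose cosine is $w$.

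Now let $a>0$ and define $b$ by
\begin{equation}\label{eq:ab}
2\sinh a\sinh b=1 .
\end{equation}
The region
\[
Q_a=\{(u,v):\ 0\leq u\leq a,\ \ 0\leq v\leq h(u)\}
\]
is a convex quadrilateral with three right angles and an angle $\pi/3$ at $(a,h(a))$. Reflecting it repeatedly in the two sides through this vertex gives six copies, which form a right-angled hexagon $H_a$ with edges of lengths alternately $2a$ and $2b$. A right-angled hexagon is determined by the lengths of three alternate edges \cite[\S2.4]{Buser}, so every hexagon in which these are equal is an $H_a$. Such hexagons are called \emph{symmetric}. As in \cite{PT}, the edges of length $2a$ are called \emph{long} and the others \emph{short}, whatever their actual sizes.

Fix $k\geq1$, and write $b_k,w_k,h_k$ for the data of $Q_{ka}$. By \eqref{eq:ab}, $b_k\leq b$.

\begin{lemma}\label{lem:key}
For $0\leq u\leq a$, we have $h_k(ku)\leq h(u)$ and $h_k'(ku)\leq h'(u)$.
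\end{lemma}

\begin{proof}
The ratio $\sinh(ku)/\sinh u$ is nondecreasing in $u$, because $t\coth t$ is increasing. Hence
\[
w_k(ku)=\frac{\sinh ku}{2\sinh ka}\leq\frac{\sinh u}{2\sinh a}=w(u).
\]
Both expressions in \eqref{eq:h} are nondecreasing functions of $w$ and of $b$.
\end{proof}

We now define the map. The function $h$ increases strictly from $h(0)=b$, so the conditions
\[
\psi(v)=\frac{b_k}{b}\,v\quad(0\leq v\leq b),\qquad\quad
\psi(h(u))=h_k(ku)\quad(0\leq u\leq a)
\]
define an increasing homeomorphism $\psi:[0,h(a)]\to[0,h_k(ka)]$, smooth except at $b$. Set
\[
f(u,v)=(ku,\psi(v)).
\]
This is a homeomorphism $Q_a\to Q_{ka}$ which sends each side onto the corresponding side. By reflection, it extends to a homeomorphism $f_k:H_a\to H_{ka}$.

\begin{theorem}\label{th:hexagon}
The homeomorphism $f_k:H_a\to H_{ka}$ is $k$-Lipschitz. It multiplies arc length by $k$ on the long edges and by $b_k/b$ on the short ones. No map $H_a\to H_{ka}$ sending each edge to the corresponding edge has a smaller Lipschitz constant.
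\end{theorem}

\begin{proof}
Off the curve $v=b$, the differential of $f$ is diagonal in the orthonormal frames given by the coordinates, with entries
\begin{equation}\label{eq:entries}
k\,\frac{\cosh\psi(v)}{\cosh v}\qquad\text{and}\qquad\psi'(v).
\end{equation}
For $v<b$, we have $\psi(v)\leq v$ and $\psi'(v)=b_k/b\leq1$. For $v=h(u)>b$, Lemma \ref{lem:key} gives $\psi(v)\leq v$ and $\psi'(v)=k\,h_k'(ku)/h'(u)\leq k$. Thus both entries are at most $k$. A geodesic segment of $H_a$ is cut into finitely many pieces by the six quadrilaterals and their curves $v=b$, so $f_k$ multiplies its length by at most $k$. As $H_a$ is convex, $f_k$ is $k$-Lipschitz.

The behaviour on the edges is read from the formula for $f$. Finally, the endpoints of a long edge are at distance $2a$ in $H_a$ and $2ka$ in $H_{ka}$, which gives the last statement.
\end{proof}

Relation \eqref{eq:ab} is symmetric in $a$ and $b$, so we may exchange the names of the two kinds of edges. Theorem \ref{th:hexagon}, with $(b_k,b/b_k)$ in place of $(a,k)$, then gives a homeomorphism
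\[
g_k:H_{ka}\to H_a,\qquad \Lip(g_k)=b/b_k,
\]
which is also affine on every edge.

\section{Two asymmetric metrics on Teichm\"uller space}\label{s:metrics}

Let $X$ and $Y$ be marked hyperbolic structures on the same surface. Set
\[
L(X,Y)=\log\inf_\varphi\Lip(\varphi),\qquad
J(X,Y)=\log\sup_\gamma\frac{\ell_Y(\gamma)}{\ell_X(\gamma)} .
\]
Here $\varphi:X\to Y$ runs over the homeomorphisms compatible with the markings. The supremum is over the homotopy classes $\gamma$ of essential simple closed curves (boundary components included) and of essential simple arcs with endpoints free to move on the boundary, and $\ell(\gamma)$ is the least length in the class. This length is realized by the closed geodesic, or by the geodesic arc perpendicular to the boundary, in the class.

On a closed surface, $L$ and $J$ are the two forms of Thurston's metric \cite{Thurston}. For surfaces with boundary, $J$ is the arc metric of \cite{LPST}. Applying $\varphi$ to a shortest representative of $\gamma$ shows that
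\begin{equation}\label{eq:JL}
J\leq L,
\end{equation}
and we need nothing else about these metrics. A line $(S_t)$ is a \emph{geodesic} if the distance from $S_s$ to $S_t$ is $t-s$ whenever $s\leq t$.

\section{Surfaces glued from symmetric pairs of pants}\label{s:surface}

Doubling $H_a$ along its short edges gives a \emph{symmetric pair of pants}. The short edges become its three \emph{seams}. Each boundary component has length $4a$ and carries two feet of seams. Glue finitely many such pairs of pants into a surface \emph{without twist}, which means that on each glued curve the feet coming from the two sides coincide. Two boundary components of one pair of pants may be glued together. Every topological type of negative Euler characteristic can be obtained, including the pair of pants itself.

The surface is tiled edge to edge by copies of $H_a$. Keeping the pattern and replacing $a$ by $ae^t$, we get a line $(S_t)_{t\in\mathbb R}$ in Teichm\"uller space, the markings being given by the tiling. Let $2b(t)$ be the length of a seam of $S_t$. By \eqref{eq:ab}, $b(t)$ decreases from $\infty$ to $0$. The gluing is \emph{bipartite} if the pairs of pants can be coloured black and white so that the two sides of each glued curve have different colours.

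\begin{theorem}\label{th:surface}
For every gluing without twist, the following hold.
\begin{enumerate}
\item In Fenchel--Nielsen coordinates, $S_t$ is obtained from $S_0$ by multiplying all the lengths by $e^t$, and all the twists remain zero.
\item For $s\leq t$,
\[
J(S_s,S_t)=L(S_s,S_t)=t-s,\qquad
J(S_t,S_s)=L(S_t,S_s)=\log\frac{b(s)}{b(t)} .
\]
Thus $J$ and $L$ agree on the line, the line is a geodesic for both, and so is the reversed line when parametrized by $\log b$.
\item If the gluing is bipartite, the line is a stretch line, directed by a complete lamination which is not chain-recurrent.
\end{enumerate}
\end{theorem}

\begin{proof}
Since their feet match, the seams join up into simple closed geodesics and simple geodesic arcs perpendicular to the boundary. Twists are measured with respect to this system of curves and arcs, so (1) holds by construction.

For (2), let $k=e^{t-s}$. The maps $f_k$ are affine on all edges, so they fit together into a $k$-Lipschitz homeomorphism $S_s\to S_t$. The length of each pants curve is multiplied by $k$. With \eqref{eq:JL}, this gives
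\[
\log k\leq J(S_s,S_t)\leq L(S_s,S_t)\leq\log k .
\]
In the same way, the maps $g_k$ fit together into a homeomorphism $S_t\to S_s$ of Lipschitz constant $b(s)/b(t)$, and the length of each closed geodesic or arc made of seams is multiplied by exactly this factor. This gives the second formula.

For (3), we use the mirror argument of \cite{PT}. In each pair of pants, take three disjoint geodesics joining the boundary components in pairs. Let them spiral towards the boundary in the direction of the boundary orientation if the pair of pants is white, and in the opposite direction if it is black. Together with the pants curves, they form a complete lamination $\mu$. The leaves on the two sides of a glued curve spiral towards it in the same direction. A path which follows a spiralling leaf into a pants curve therefore cannot leave along $\mu$ without turning back, and $\mu$ is not chain-recurrent.

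Stretch $S_s$ along $\mu$ with magnitude $k=e^{t-s}$. The pants curves acquire the lengths they have in $S_t$, and it remains to check the twists. Let $C$ be a glued curve, between $P$ and $P'$. As the feet match, there is an isometry $P\to P'$ which is the identity on $C$. It reverses orientation, so it carries $\mu\cap P$ to $\mu\cap P'$. Stretching commutes with isometries of ideal triangles. Hence the two stretched pairs of pants are still related by an isometry which is the identity on $C$, and their feet on $C$ still match. The twist along $C$ is thus an integer multiple of half the length of $C$. It is continuous in $k$ and zero for $k=1$, so it is zero.
\end{proof}

\begin{remark}
For $k>1$ we have $b_k<b$, so both entries in \eqref{eq:entries} are less than $k$ when $v>0$. Thus $f_k$ has local Lipschitz constant $k$ only on the long edges. On a closed surface, Thurston's maximal maximally stretched lamination $\mu(X,Y)$ is the set of points at which every extremal map $X\to Y$ attains its Lipschitz constant \cite[\S9]{GK}. It follows that, for $s<t$, the lamination $\mu(S_s,S_t)$ is the pants decomposition, as in \cite[Theorem 5.6]{PT}. It also follows that $\mu(S_t,S_s)$ is the union of the seams, which was shown in \cite{PT} for genus two.
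\end{remark}

\section{Two complements}\label{s:complements}

\subsection*{The inverse maps}
We return to the notation of Section \ref{s:hexagon}.

\begin{proposition}\label{prop:inverse}
We have $\Lip(f_k^{-1})=b/b_k$ and $\Lip(g_k^{-1})=k$.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $f_k$, and to show that both entries in \eqref{eq:entries} are at least $b_k/b$.

For the second entry, only $v>b$ is in question. We must show that $a\,h'(u)/b$ is nondecreasing in $a$ when $x=u/a\in(0,1]$ is fixed. By \eqref{eq:h},
\[
\frac{a\,h'(u)}{b}=x\cdot(a\cosh b)^2\cdot\frac{\tanh b}{b}\cdot\frac{\sinh u}{u\,(1-w^2)} .
\]
The factor $(a\cosh b)^2=\frac34a^2+\frac14(a\coth a)^2$ increases with $a$, and so does $(\tanh b)/b$. For the last factor, put
\[
\rho(t)=t\coth t-1=\sum_{n\geq1}\frac{2t^2}{t^2+\pi^2n^2},
\]
so that $\rho(u)\geq x^2\rho(a)$. Convexity of $\sinh$ gives $w\leq x/2$. Therefore
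\[
a\frac{d}{da}\log\frac{\sinh u}{u\,(1-w^2)}
=\rho(u)-\frac{2w^2}{1-w^2}\big(\rho(a)-\rho(u)\big)
\geq x^2\rho(a)-\tfrac23x^2\rho(a)\geq0 .
\]

For $v>b$, the first entry is at least the second, because $h'/\cosh h=w/\sqrt{1-w^2}$ and $w_k(ku)\leq w(u)$. On $[0,b]$ the first entry is a nonincreasing function of $v$, so the bound holds there too.
\end{proof}

On the points within distance $a$ of a short edge of $H_a$, the map $g_k^{-1}$ multiplies the distance to that edge by $k$, and it acts affinely on the projection to that edge. This is the formula which defines the map of \cite[\S3]{PT} on its three strips. Hence that particular map also has a $k$-Lipschitz homeomorphic extension, namely $g_k^{-1}$.

\subsection*{The bipartite condition}
The following proof compares the two sides of a pants curve. Related computations of twists along stretch lines appear in \cite[\S5.1]{DLRT} and \cite{BN}.

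\begin{proposition}\label{prop:colour}
If the line $(S_t)$ of Theorem \ref{th:surface} is a stretch line, then the gluing is bipartite.
\end{proposition}

\begin{proof}
Let $\mu$ direct the line. A closed geodesic which is not a leaf enters some triangle transversally to a side, so a stretch of magnitude $k>1$ multiplies its length by less than $k$. Hence $\mu$ contains the pants curves, and each pair of pants $P$ contains three more leaves. Either they join the boundary components in pairs (type I), or one boundary component, which we call \emph{principal}, is joined to itself and to the other two (type II).

Give a boundary component of $P$ the sign $+$ if the leaves spiral towards it in the direction of the boundary orientation, and the sign $-$ otherwise. Colour $P$ by the majority sign in type I, and by the sign of the principal component in type II. We show that adjacent pairs of pants have different colours.

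Let $a$ vary along the line, and put $q=e^{2a}$ and $E=\coth^2b=q-1+q^{-1}$. Fix a boundary component $C$ of $P$. Using a reflection if necessary, place the universal cover of $P$ in the upper half-plane, to the right of the imaginary axis, so that this axis covers $C$ and the leaves spiralling towards it are vertical. Scale so that the feet of the seams are the points $iq^n\coth b$, $n\in\mathbb Z$. These seams lead to boundary geodesics with endpoints $q^n$ and $q^nE$, which cover the other two components alternately. A vertical leaf going to one of them ends at $q^n$ if that component has the same sign as $C$, and at $q^nE$ otherwise.

We compute, up to a power of $q$, the Euclidean width $W$ of one triangle $T$ with a vertex at $\infty$.
\begin{itemize}
\item In type I, the finite vertices of $T$ are $x\in\{1,E\}$ and $y\in\{q,qE\}$. Since $qE-1=q(q-1)$ and $q-E=(q-1)/q$, we get $(q-1)E$ if both other signs differ from that of $C$, and $q-1$ otherwise.
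\item In type II with $C$ not principal, they are $x$ and $q^2x$. We get $(q^2-1)E$ if the principal sign differs from that of $C$, and $q^2-1$ otherwise.
\item In type II with $C$ principal, they are $x\in\{1,E\}$ and the image $y$ of $\infty$ under a generator of the stabilizer of the geodesic from $1$ to $E$. Then $(y-1)/(y-E)=q^{\pm2}$. Since $E-1=(q-1)^2/q$, we get $(q-1)/(q+1)$.
\end{itemize}
In every case
\[
W=q^m(q-1)(q+1)^jE^{\delta},
\]
where $m,j,\delta$ are integers independent of $a$, with $\delta=0$ if the sign of $C$ is the colour of $P$ and $\delta=1$ otherwise.

The spike of $T$ at $\infty$ begins at height $W$. Sufficiently high horizontal segments from $T$ to the axis are made of horocyclic arcs in spikes, and stretch maps send them to segments of the same kind. They also multiply lengths by the same factor on the axis and on the sides of $T$. So they carry the point $iW$ of the axis to the point defined in the same way on the stretched surface. This point lies at signed distance $\log(W/\sqrt E)$ from a foot, in the direction of spiralling.

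Now let $C$ be a glued curve, with data $W,j,\delta$ on one side and $W',j',\delta'$ on the other. The signed distance between the two points just defined is proportional to $a$, and the feet match for all $a$. If the two sides spiralled in opposite directions along $C$, then $WW'/E$ would be a fixed power of $q$. This is impossible, since it tends to $0$ as $q\to1$. So they spiral in the same direction, which means that $C$ has opposite signs on its two sides, and $W/W'$ is a fixed power of $q$. Letting $q\to1$ gives $j=j'$. Since $E$ is not a power of $q$, we then have $\delta=\delta'$. The two colours are therefore different.
\end{proof}

For example, in genus two, the line is a stretch line when the three pants curves are non-separating. When one of them is separating, it is a two-way geodesic which is not a stretch line.

\end{document}
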